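# Phase sensing at the Gaussian limit with a squeezed-seed truncated SU(1,1) interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truncated SU(1,1) interferometer senses a phase with one of two twin beams and reads each beam with its own homodyne detector. We propose seeding the conjugate port with squeezed vacuum and mixing the beams on a balanced beam splitter before the detectors. With $N$ photons incident on a sample of transmission $\eta$, and no other loss, the Fisher information is exactly $4\eta N(N+1)/[1+(1-\eta)N]$. This exceeds the quantum Fisher information of the coherently seeded device at any gain. When $(1-\eta)N\ge 2\eta-1$, we prove that it is the maximum over all Gaussian states and Gaussian measurements with one probe mode and any ancillas. It misses the ultimate loss limit by a bounded amount, whereas Gaussian schemes that read the probe separately miss it by at least order $\sqrt N$.

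---

Phase measurements on fragile or absorbing samples are limited by the light that the sample can tolerate. Suppose that a probe mode with mean photon number $N$ crosses a sample once, and that an external phase reference is available. The sample has phase shift $\phi$ and transmission $\eta=1-\epsilon$, with $0<\eta<1$. The sensitivity per shot, reached by averaging many shots, is $\Delta^2\phi=1/\mathcal F_C$, where $\mathcal F_C$ is the classical Fisher information of the detector record. Following Ref. [1], we call $\mathcal F_C=2\eta N$ the standard quantum limit (SQL). No state or measurement can exceed the loss limit [2]

$$\mathcal F_{\rm loss}=4\eta N/\epsilon. \tag{1}$$

Squeezed light approaches this limit at large $N$ [3,4]. A displaced squeezed state read in its phase quadrature, with its photons divided optimally between displacement and squeezing, gives

$$\mathcal F_{\rm sq}=\frac{4\eta N}{\epsilon}\left[1-\frac{2\eta}{1+\sqrt{1+4\eta\epsilon N}}\right]. \tag{2}$$

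Its shortfall from Eq. (1) grows as $4(\eta/\epsilon)^{3/2}\sqrt N$. The quantum Fisher information $\mathcal F_Q$ of a squeezed vacuum has a bounded shortfall, but after loss, Gaussian measurements no longer extract all of it [5–7].

The SU(1,1) interferometer [8] instead uses a parametric amplifier to entangle the probe with a conjugate beam. Anderson *et al.* [1] replaced its second amplifier by one homodyne detector per beam and observed a 4 dB improvement over the SQL with about 35% loss. Weighting the two photocurrents improves this truncated device and saturates $\mathcal F_Q$ for a bright seed without loss [9,10]. Vacuum seeds [9] and more general seeds [11,12] have also been analyzed. In the truncated devices of Refs. [1,9,10], the two beams are combined only electronically.

Here we change the seed and add one beam splitter. We show that the resulting device, with only two homodyne detectors, outperforms every measurement on the coherently seeded state of Ref. [1] at equal $N$ and $\eta$. Its shortfall from Eq. (1) stays bounded as $N$ grows. We then prove that it is optimal among Gaussian interferometers with one probe mode, and that a bounded shortfall is impossible if the beams are detected separately. Derivations are in the Supplemental Material.

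The amplifier has gain $G=\cosh^2 r$. Its probe input is vacuum, and its conjugate input is a squeezed vacuum with quadrature variances $e^{\pm2s}$, where vacuum has variance 1. The probe then carries $N=\sinh^2 r\,\cosh^2 s$ photons. After the sample, the probe $a$ and conjugate $b$ meet on a 50/50 beam splitter. The detectors record the commuting quadratures

$$X=x_b-x_a,\qquad P=p_b+p_a. \tag{3}$$

This receiver is the two-mode heterodyne detector of Shapiro and Wagner [13], which has been used with twin beams before [14,15]. Squeezed inputs to an SU(1,1) interferometer appear in Ref. [11]. To our knowledge, the tuning of these elements to the loss, the resulting sensitivity and the bounds below are new.

For now we take the sample to be the only source of loss. The record $X+iP$ is then distributed as a heterodyne measurement of the seed, multiplied by the complex number

$$\kappa(\phi)=\cosh r\,(1-qe^{-i\phi}),\qquad q=\sqrt\eta\,\tanh r. \tag{4}$$

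Near $\phi=0$, the recorded noise ellipse turns $q/(1-q)$ times as fast as the sample phase. At a general operating point,

$$\mathcal F_C(\phi)=4q^2\,\frac{\sinh^2 s\,(\cos\phi-q)^2+\sin^2\phi}{(1-2q\cos\phi+q^2)^2}. \tag{5}$$

At $\phi=0$ and fixed $N$, the best settings are

$$\tanh r=\frac{\sqrt\eta\,N}{N+1},\qquad \cosh s=\frac{\sqrt N}{\sinh r}. \tag{6}$$

The required gain is always below $1/\epsilon$. For every $N$ and $\eta$, these settings give

$$\boxed{\;\mathcal F_*=\frac{4\eta N(N+1)}{1+\epsilon N}=\frac{4\eta N}{\epsilon}\left[1-\frac{\eta}{1+\epsilon N}\right].\;} \tag{7}$$

This sensitivity is attained by averaging the product $XP$ of the two photocurrents. The shortfall from Eq. (1) is less than $4\eta^2/\epsilon^2$. Also, $\mathcal F_*>\mathcal F_{\rm sq}$ for every $N>0$, because $\sqrt{1+4\eta\epsilon N}<1+2\epsilon N$.

The improvement comes from the photons in the anti-squeezed quadrature. In the scheme of Eq. (2) they expose the sample but produce no usable signal, since their amplitude is unknown. Here the loss unbalances the twin beams, so that $X$ retains a copy of that amplitude. It then serves as a known carrier for the phase signal in $P$.

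We next compare Eq. (7) with the potential of the coherently seeded state. Let that state have $n=G-1$ spontaneous probe photons and $N=G|\alpha|^2+n$ probe photons in total. With a lossless conjugate, its quantum Fisher information is (Eq. (43) of Ref. [16])

$$\mathcal F_Q=4\eta\left[(N-n)\frac{1+2n}{1+2\epsilon n}+\frac{n(n+1)}{1+\epsilon n}\right].$$

Subtraction gives

$$\mathcal F_*-\mathcal F_Q=\frac{4\eta^2(N-n)}{\epsilon}\left[\frac1{1+2\epsilon n}-\frac1{(1+\epsilon N)(1+\epsilon n)}\right]. \tag{8}$$

This is positive for every gain and every nonzero seed, and it vanishes for a vacuum seed. Thus no readout of the coherently seeded interferometer, full or truncated, can match Eq. (7), even with photon counting.

To ask whether another design could do better, we define a *Gaussian interferometer* as any Gaussian state of one probe mode and any number of ancillas, followed by the sample and any Gaussian measurement. Displacements, squeezers and amplifiers are unrestricted, and only the probe photons are counted. At every operating point, every such device satisfies

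$$\mathcal F_C\le\max\{\mathcal F_*,\;2\eta N/\epsilon\}. \tag{9}$$

The first entry is the maximum exactly when $\epsilon N\ge2\eta-1$. **In this range, Eq. (7) is the exact Gaussian limit.** The range includes all $N$ when $\eta\le1/2$, and all $\eta$ when at least one photon is lost on average. For $\eta=0.65$ it is $N\ge6/7$.

We call a readout *separate* if the probe and the ancillas enter independent Gaussian receivers, with arbitrary processing of the two records. This class contains the truncated devices of Refs. [1,9,10] and all single-mode Gaussian schemes. Every Gaussian interferometer with a separate readout satisfies

$$\mathcal F_C\le\max\left\{\mathcal F_{\rm sq}+\frac52,\;\frac{\eta(2N+1)}{\epsilon}+2\right\}. \tag{10}$$

At large $N$, the whole class therefore shares the $\sqrt N$ shortfall of Eq. (2). For lossless passive optics, entangled ancillas give Gaussian probes no advantage [17]. Equations (7) and (10) show that they do give one when the sample is lossy and the receiver is Gaussian.

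Table I evaluates the formulas for a sample with 35% loss. The settings (6) are $G\approx2.2$ and about 15 dB of pure seed squeezing. This is demanding, although 15 dB has been observed [18].

**Table I.** Calculated sensitivities for $\eta=0.65$ and $N=10$ with ideal detectors. The conjugate is lossless unless stated.

| Scheme | $\mathcal F_C$ | dB over SQL |
|---|---|---|
| Coherent light, homodyne | 26.0 | 3.0 |
| Displaced squeezed light, Eq. (2) | 51.2 | 6.0 |
| Bound on all separate readouts, Eq. (10) | 53.7 | 6.2 |
| This device with 5% conjugate loss, Eq. (S14) | 54.8 | 6.3 |
| This device, Eq. (7) | 63.6 | 6.9 |
| Loss limit, Eq. (1) | 74.3 | 7.6 |

The useful range of operating points does not shrink as the device approaches the loss limit. As $N\to\infty$,

$$\frac{4\eta N}{\mathcal F_C(\phi)}\to\frac{(1-2\eta\cos\phi+\eta^2)^2}{\epsilon(\cos\phi-\eta)^2}=\epsilon+\frac{1+\eta}{\epsilon}\phi^2+O(\phi^4). \tag{11}$$

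For a bright squeezed beam with a homodyne detector aligned at $\phi=0$, the same ratio is at least $\epsilon+2\eta|\tan\phi|$, whatever the squeezing. The penalty for a small offset is thus reduced from first to second order. The device also works with bright light. With a large displacement added to the seed and $G=1/\epsilon$, it reaches the fraction $1/(1+e^{-2s})$ of the loss limit.

In practice the conjugate also suffers a loss $\epsilon_c$. As Table I shows, a few percent can be tolerated without changing the design. For large $N$ one can squeeze the conjugate before its loss and unbalance the beam splitter. For $0<\epsilon_c<\epsilon$, this gives

$$\mathcal F_C=\frac{4\eta N}{\epsilon}\left[1-\frac{\epsilon_c}{\epsilon-\epsilon_c}\sqrt{\frac{\eta}{\epsilon N}}+O(N^{-1})\right]. \tag{12}$$

The shortfall is $\epsilon_c/(\epsilon-\epsilon_c)$ times that of the best separate readout, so the advantage survives whenever $\epsilon_c<\epsilon/2$. Detector loss can be suppressed by phase-sensitive amplification after the beam splitter [3]. We claim no advantage over Eq. (2) when both beams are equally lossy, as in the fit of Ref. [1]. The entries of Table I should therefore not be compared directly with the 4 dB measured there.

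Equation (9) leaves two Gaussian cases open. The first is $\epsilon N<2\eta-1$. In part of that range, homodyne detection of a squeezed vacuum [5,7], which gives $8\eta^2N(N+1)/(1+4\eta\epsilon N)$, exceeds Eq. (7). The second is that of several entangled probe modes. Non-Gaussian measurements can also do better. For example, a lossy squeezed vacuum has $\mathcal F_Q=8\eta^2N(N+1)/(1+2\eta\epsilon N)$ [5], which is above $\mathcal F_*$ for $\eta>1/2$ and below it for $\eta<1/2$. By Eq. (1), none of these alternatives can add as much as $4\eta^2/\epsilon^2$ to the Fisher information.

We have shown that a squeezed seed and one beam splitter bring the truncated SU(1,1) interferometer to the exact limit for Gaussian phase sensing with one probe mode, whenever $\epsilon N\ge2\eta-1$. The device needs only moderate parametric gain and uses no photon counting.

---

# Supplemental Material

We use $\hat x=\hat a+\hat a^\dagger$ and $\hat p=-i(\hat a-\hat a^\dagger)$. A prime denotes $\partial_\phi$. A normally distributed record with mean $\mu$ and covariance $\Sigma$ has Fisher information

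$$\mathcal F_C=\mu'^{T}\Sigma^{-1}\mu'+\tfrac12\operatorname{tr}\left[(\Sigma^{-1}\Sigma')^2\right]. \tag{S1}$$

## Deriving the sensitivity with a squeezed seed

Let $\hat a_0$ be in vacuum. Let $\hat b_0$ be a squeezed state with real amplitude $\alpha$, $\Delta^2x=e^{2s}$ and $\Delta^2p=e^{-2s}$. The main design has $\alpha=0$. The amplifier outputs are

$$\hat a=\cosh r\,\hat a_0+\sinh r\,\hat b_0^\dagger,\qquad \hat b=\cosh r\,\hat b_0+\sinh r\,\hat a_0^\dagger,$$

so that $N=\sinh^2r\,(\cosh^2s+\alpha^2)$. With conjugate transmission $\eta_c=1-\epsilon_c$ and vacuum modes $\hat c_0,\hat d_0$, the fields at the receiver are

$$\hat a_f=\sqrt\eta\,e^{i\phi}\hat a+\sqrt\epsilon\,\hat c_0,\qquad \hat b_f=\sqrt{\eta_c}\,\hat b+\sqrt{\epsilon_c}\,\hat d_0.$$

The detectors record

$$\tfrac12(\hat X+i\hat P)=\hat b_f-\hat a_f^\dagger=\kappa\,\hat b_0+\tau\,\hat a_0^\dagger-\sqrt\epsilon\,\hat c_0^\dagger+\sqrt{\epsilon_c}\,\hat d_0, \tag{S2}$$

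where

$$\kappa=\sqrt{\eta_c}\cosh r-\sqrt\eta\,e^{-i\phi}\sinh r,\qquad \tau=\sqrt{\eta_c}\sinh r-\sqrt\eta\,e^{-i\phi}\cosh r.$$

Since $|\tau|^2+\epsilon=|\kappa|^2+\epsilon_c$, the three vacuum terms add isotropic noise of variance $|\kappa|^2+2\epsilon_c$. Write $\kappa=e^{\ell+i\psi}$, and let $R_\psi$ be the rotation by $\psi$. The record $(X,P)$ is normal, with

$$\mu=2\alpha|\kappa|R_\psi\begin{pmatrix}1\\0\end{pmatrix},\quad \Sigma=R_\psi\begin{pmatrix}\sigma_+&0\\0&\sigma_-\end{pmatrix}R_\psi^T,\quad \sigma_\pm=|\kappa|^2(1+e^{\pm2s})+2\epsilon_c. \tag{S3}$$

Now set $\epsilon_c=0$. In axes rotated by $\psi$, we have $\mu'=2\alpha|\kappa|(\ell',\psi')^T$. In the same axes, $\Sigma'$ has diagonal entries $2\ell'\sigma_\pm$ and off-diagonal entry $\psi'(\sigma_+-\sigma_-)$. Using $(\sigma_+-\sigma_-)^2/(\sigma_+\sigma_-)=4\sinh^2s$ in Eq. (S1) gives

$$\mathcal F_C=4\psi'^2\left[\sinh^2s+\frac{\alpha^2}{1+e^{-2s}}\right]+4\ell'^2\left[1+\frac{\alpha^2}{1+e^{2s}}\right]. \tag{S4}$$

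From Eq. (4),

$$\ell'+i\psi'=\frac{\kappa'}{\kappa}=q\,\frac{\sin\phi+i(\cos\phi-q)}{1-2q\cos\phi+q^2}.$$

For $\alpha=0$, Eq. (S4) becomes Eq. (5).

## Choosing the gain and the operating point

Take $\alpha=\phi=0$ and put $t=\tanh r$. The photon number constraint reads $t^2\sinh^2s=N-(N+1)t^2$, so

$$\mathcal F_C=4\eta\,\frac{N-(N+1)t^2}{(1-\sqrt\eta\,t)^2}. \tag{S5}$$

The derivative with respect to $t$ has the sign of $\sqrt\eta N-(N+1)t$. The maximum is therefore at $t=\sqrt\eta N/(N+1)$, which is admissible because $t^2<N/(N+1)$. Substitution gives Eq. (7).

At this operating point, $X$ and $P$ are independent with zero mean. Hence $\Delta^2(XP)=\sigma_+\sigma_-$, while $\partial_\phi\langle XP\rangle=\psi'(\sigma_+-\sigma_-)$. Error propagation for $XP$ thus gives $\Delta^2\phi=1/\mathcal F_*$.

As $N\to\infty$ with the settings (6), $q\to\eta$ and $\sinh^2s/N\to\epsilon/\eta$. Equation (5) then gives Eq. (11). For comparison, a bright squeezed beam with phase-quadrature variance $V$, read by a detector aligned at $\phi=0$, has

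$$\frac{4\eta N}{\mathcal F_C}=\frac{\epsilon+\eta(V\cos^2\phi+V^{-1}\sin^2\phi)}{\cos^2\phi}\ge\epsilon+2\eta|\tan\phi|.$$

For a bright seed, take $\tanh r=\sqrt\eta$, $\phi=0$ and $\alpha\to\infty$ at fixed $s$. Then $\psi'=\eta/\epsilon$ and $N/\alpha^2\to\eta/\epsilon$. Equation (S4) gives $\mathcal F_C/\mathcal F_{\rm loss}\to1/(1+e^{-2s})$.

## Bounding all Gaussian interferometers

We now prove Eq. (9). As in Ref. [2], the restriction comes from the receiver having no access to the lost light. Here it is combined with the linearity of a Gaussian receiver.

### The signal

Any Gaussian measurement can be realized by adding modes in Gaussian states and recording commuting quadratures [19]. Fix an operating point and absorb its phase into the probe operator $\hat a$. Define

$$\tilde a=\hat a-\langle\hat a\rangle,\qquad n=\langle\tilde a^\dagger\tilde a\rangle=N-|\langle\hat a\rangle|^2,\qquad \beta=\sqrt{\eta/\epsilon}.$$

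The receiver sees the probe only through $\sqrt\eta\,\hat a+\sqrt\epsilon\,\hat c_0$. Its records therefore have the form

$$\hat m_j=v_j(\beta\hat a+\hat c_0)+\bar v_j(\beta\hat a^\dagger+\hat c_0^\dagger)+\hat R_j,$$

where $v_j$ is complex and $\hat R_j$ is a quadrature of the other modes plus a constant.

We discard redundant records and apply an invertible affine map, so that at the operating point the records have zero mean and unit covariance. Because they commute, $\langle\hat m_j\hat m_k\rangle=\delta_{jk}$. Define $u_j=\langle\hat m_j\tilde a\rangle$. The commutation relations give

$$\langle\hat m_j\hat c_0^\dagger\rangle=v_j,\qquad \langle\hat m_j\tilde a^\dagger\rangle=\bar u_j+\beta v_j. \tag{S6}$$

A change of phase gives $\hat m_j'=i\beta(v_j\hat a-\bar v_j\hat a^\dagger)$. Thus $\mu_j'=-2\beta\operatorname{Im}(v_j\langle\hat a\rangle)$, and

$$\operatorname{Re}\langle\hat m_k\hat m_j'\rangle=-2\beta\operatorname{Im}(v_ju_k)+\beta^2\operatorname{Im}(\bar v_jv_k).$$

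The entry $\Sigma'_{jk}$ is this quantity plus the same with $j$ and $k$ exchanged. The last term is antisymmetric and cancels. Equation (S1) now gives

$$\frac{\mathcal F_C}{4\beta^2}\le|v|^2|\langle\hat a\rangle|^2+\Phi,\qquad \Phi=\frac12\sum_{j,k}\left[\operatorname{Im}(v_ju_k+v_ku_j)\right]^2. \tag{S7}$$

To bound $\Phi$, put $g=\sum_jv_ju_j$ and $h=\sum_j\bar v_ju_j$. The numbers $\Phi$, $g$ and $|h|$ are unchanged by real orthogonal transformations of the records, and by $(v,u)\to(e^{i\vartheta}v,e^{-i\vartheta}u)$. Choose $\vartheta$ so that $\sum_jv_j^2$ is real, which makes $\operatorname{Re}v$ and $\operatorname{Im}v$ orthogonal. We may then take $v=(\rho_1,i\rho_2,0,\dots)$ with real $\rho_1,\rho_2$, padding with a zero if there is only one record. Writing $u_j=x_j+iy_j$,

$$\Phi=(\rho_1y_2+\rho_2x_1)^2+2\rho_1^2y_1^2+2\rho_2^2x_2^2+\sum_{j>2}(\rho_1^2y_j^2+\rho_2^2x_j^2),$$

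$$\operatorname{Re}g=\rho_1x_1-\rho_2y_2,\qquad \operatorname{Im}g=\rho_1y_1+\rho_2x_2,\qquad \operatorname{Im}h=\rho_1y_1-\rho_2x_2.$$

We use two identities, the second of which holds with either sign:

$$(\rho_1y_2+\rho_2x_1)^2=|v|^2(x_1^2+y_2^2)-(\operatorname{Re}g)^2,$$

$$2\rho_1^2y_1^2+2\rho_2^2x_2^2=|v|^2(y_1^2+x_2^2)+(\rho_1y_1\pm\rho_2x_2)^2-(\rho_1x_2\pm\rho_2y_1)^2.$$

They imply

$$\Phi\le|v|^2|u|^2-(\operatorname{Re}g)^2+\omega,\qquad \omega=\min\{(\operatorname{Im}g)^2,\,|h|^2\}. \tag{S8}$$

### The constraints

The records are orthonormal for the positive semidefinite form $(\hat A,\hat B)=\langle\hat A^\dagger\hat B\rangle$. Consider the three operators $\hat c_0^\dagger$, $\tilde a$ and $\hat\sigma=\tilde a^\dagger-\beta\hat c_0^\dagger$.

Their squared norms are $1$, $n$ and $n+1+\beta^2=n+1/\epsilon$. By Eq. (S6), their components along the records are $v$, $u$ and $\bar u$. Their parts orthogonal to the records therefore have squared norms

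$$\theta=1-|v|^2\ge0,\qquad S=n-|u|^2\ge0,\qquad S+1/\epsilon.$$

We also have $(\hat c_0^\dagger,\tilde a)=0$ and $(\hat c_0^\dagger,\hat\sigma)=-\beta$. For the orthogonal parts, these inner products become $-h$ and $-\beta-\bar g$. The Cauchy–Schwarz inequality gives

$$|h|^2\le\theta S,\qquad |\beta+g|^2\le\theta(S+1/\epsilon). \tag{S9}$$

Put $T=|v|^2(|\langle\hat a\rangle|^2+|u|^2)=(1-\theta)(N-S)$. Equations (S7)–(S9), together with $|h|^2\le|v|^2|u|^2$, yield

$$\frac{\mathcal F_C}{4\beta^2}\le T+\omega-(\operatorname{Re}g)^2, \tag{S10}$$

$$0\le\omega\le T,\qquad \omega\le\theta S,\qquad (\beta+\operatorname{Re}g)^2\le\theta/\epsilon+\theta S-\omega. \tag{S11}$$

### The maximum

Suppose first that $\theta\ge1/2$. By Eq. (S11),

$$\tfrac12(T+\omega)\le\theta T+(1-\theta)\omega\le\theta(1-\theta)N\le N/4.$$

Hence $\mathcal F_C\le2\beta^2N=2\eta N/\epsilon$.

Now suppose that $\theta<1/2$. By Eq. (S10), the deficit $E=N-\mathcal F_C/(4\beta^2)$ satisfies

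$$E\ge\theta N+[(1-\theta)S-\omega]+(\operatorname{Re}g)^2.$$

The bracket is nonnegative, because $\omega\le\theta S$. If $\theta\ge1/(1+\epsilon N)$, it follows that $E\ge N/(1+\epsilon N)$.

If instead $\theta<1/(1+\epsilon N)$, then $1-\theta\ge K\theta$ with $K=\max\{1,\epsilon N\}$. The bracket is then at least $K(\theta S-\omega)$, and hence at least $\epsilon N(\theta S-\omega)$. The last inequality of Eq. (S11) gives

$$E\ge\epsilon N(\beta+\operatorname{Re}g)^2+(\operatorname{Re}g)^2\ge\frac{\beta^2\epsilon N}{1+\epsilon N}=\frac{\eta N}{1+\epsilon N},$$

where we minimized over $\operatorname{Re}g$.

In both cases $E\ge\eta N/(1+\epsilon N)$, which is the statement $\mathcal F_C\le\mathcal F_*$. This proves Eq. (9).

## Bounding separate readouts

We first derive Eq. (2). Put $\Lambda=\eta(4N+2)$. A displaced squeezed state with phase-quadrature variance $z/\eta$ has detected noise $\epsilon+z$ and squared signal slope $\Lambda-z-\eta^2/z$. Thus

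$$\mathcal F_{\rm sq}=\max_{z>0}\frac{\Lambda-z-\eta^2/z}{\epsilon+z}. \tag{S12}$$

The maximum obeys $\Lambda-\epsilon\mathcal F_{\rm sq}=\min_z[(1+\mathcal F_{\rm sq})z+\eta^2/z]=2\eta\sqrt{1+\mathcal F_{\rm sq}}$. Solving this quadratic gives Eq. (2).

In a separate readout, the ancilla record is independent of $\phi$. Conditioned on that record, the probe is Gaussian with a fixed covariance and a random displacement. A mixed Gaussian state is itself a pure squeezed state with a random displacement, and disclosing this displacement cannot reduce $\mathcal F_C$. It therefore suffices to treat a pure squeezed probe with a known random displacement. Let the displacement carry $N_0$ photons on average.

A Gaussian measurement of this mode gives $\Sigma=\epsilon I+V+W$. Here $V$ is $\eta$ times the covariance of the phase-shifted probe, so that

$$\det V=\eta^2,\qquad 4\eta N_0+\operatorname{tr}V=\Lambda.$$

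The receiver noise obeys $\det W\ge1$. Homodyne detection is a limit of such measurements, and our bound is uniform in $W$.

Choose axes in which $\Sigma=\operatorname{diag}(\sigma_1,\sigma_2)$ at the operating point, with $\sigma_1\le\sigma_2$. Put $k=V_{12}^2=W_{12}^2$. The phase rotates only $V$, so $\Sigma'$ has diagonal entries $\mp2V_{12}$ and off-diagonal entry $V_{11}-V_{22}$. Averaging Eq. (S1) over the displacement gives

$$\mathcal F_C\le\frac{4\eta N_0}{\sigma_1}+\frac{(V_{22}-V_{11})^2}{\sigma_1\sigma_2}+\frac{2k}{\sigma_1^2}+\frac{2k}{\sigma_2^2}.$$

The last term is at most 2, because $k\le V_{11}V_{22}\le\sigma_2^2$. With $\Gamma=V_{22}W_{22}/(V_{22}+W_{22})$,

$$\frac{(V_{22}-V_{11})^2}{\sigma_2}\le\frac{V_{22}^2}{V_{22}+W_{22}}+V_{11}=\operatorname{tr}V-\Gamma.$$

Put $z=V_{11}+W_{11}=\sigma_1-\epsilon$. The determinant conditions give $V_{11}=(\eta^2+k)/V_{22}$ and $W_{11}\ge(1+k)/W_{22}$. We obtain

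$$\mathcal F_C\le\frac{\Lambda-\Gamma+2k/\sigma_1}{\sigma_1}+2,\qquad \Gamma\ge\frac{\eta^2+k}{z}. \tag{S13}$$

If $z\le\epsilon$, then $2/\sigma_1\le1/z$. Equations (S12) and (S13) give

$$\mathcal F_C\le\frac{\Lambda-\eta^2/z}{\epsilon+z}+2\le\mathcal F_{\rm sq}+\frac{z}{\epsilon+z}+2\le\mathcal F_{\rm sq}+\frac52.$$

If $z>\epsilon$, we use $k\le z\Gamma$ and $\Gamma\le\Lambda$. The numerator in Eq. (S13) is at most $\Lambda+\Gamma(2z/\sigma_1-1)\le2z\Lambda/\sigma_1$, so

$$\mathcal F_C\le\frac{2z\Lambda}{(\epsilon+z)^2}+2\le\frac{\Lambda}{2\epsilon}+2.$$

The two cases together prove Eq. (10).

## Accounting for conjugate loss

Suppose that the conjugate is squeezed before its loss, with $x_b\to x_b/\lambda$ and $p_b\to\lambda p_b$. An unbalanced beam splitter lets the detectors record

$$X=\lambda x_{b_f}-x_{a_f},\qquad P=p_{b_f}/\lambda+p_{a_f}.$$

The original device has $\lambda=1$. In Eq. (S2), only the term in $\hat d_0$ changes. It now adds variance $\epsilon_c\lambda^2$ to $X$ and $\epsilon_c/\lambda^2$ to $P$, independently of $\phi$.

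At $\alpha=\phi=0$, $\kappa$ is real, $\ell'=0$ and $\kappa\psi'=\sqrt\eta\sinh r$. Equations (S1) and (S3) then give

$$\mathcal F_C=\frac{4\eta\kappa^2\sinh^2r\,\sinh^2(2s)}{\sigma_+\sigma_-},\qquad \sigma_\pm=\kappa^2(1+e^{\pm2s})+\epsilon_c(1+\lambda^{\pm2}). \tag{S14}$$

The entry in Table I uses $\lambda=1$ and the settings (6).

To obtain Eq. (12), take $0<\epsilon_c<\epsilon$ and $\tanh r=\sqrt{\eta/\eta_c}$. Then $\kappa^2=\epsilon-\epsilon_c$, $\sinh^2r=\eta/\kappa^2$ and $e^{2s}=4N\kappa^2/\eta+O(1)$. For $\lambda^2$ of order $\sqrt N$, Eq. (S14) becomes

$$\mathcal F_C=\frac{4\eta N}{\epsilon}\left[1-\frac{\eta\epsilon_c\lambda^2}{4N\kappa^4}-\frac{\epsilon_c}{\epsilon\lambda^2}+O(N^{-1})\right].$$

The choice $\lambda^2=2\kappa^2\sqrt{N/(\eta\epsilon)}$ gives Eq. (12). By Eqs. (2) and (10), the best separate readout has relative shortfall $\sqrt{\eta/(\epsilon N)}+O(N^{-1})$. The joint readout is therefore better at large $N$ whenever $\epsilon_c<\epsilon/2$.
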